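\documentclass[12pt,oneside,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dbar}{\overline{\partial}}
\newcommand{\Nklt}{\mathrm{Nklt}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\ct}{\mathbin{\lrcorner}}

\begin{document}
\title[Connectedness of non-klt loci]{Connectedness of non-klt loci for pseudo-effective anticanonical bundles}
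\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper studies the non-klt locus of a semi-positively curved singular Hermitian metric on the anticanonical bundle of a normal K\"ahler space. The singularities of the metric are arbitrary. Along each fiber of a proper K\"ahler morphism with connected fibers, we prove that this locus has at most two connected components. When there are two, both dominate the base, and almost every fiber carries a nonzero holomorphic vector field preserving the metric. This establishes a transcendental form of the connectedness principle conjectured by Hacon and Han, in a setting where divisorial non-klt places need not exist.
\end{abstract}

\maketitle

\section{Introduction}

The connectedness principle originates in the work of Shokurov \cite{Sho92} and Koll\'ar \cite{Kol92}. It says that the non-klt locus of a pair $(X,B)$ is connected along each fiber of a contraction $f$ if $-(K_X+B)$ is $f$-nef and $f$-big. Bigness cannot be dropped, as $(\mathbb P^1,0+\infty)$ shows, but for dlt Calabi--Yau pairs there are never more than two components; see \cite[Chapter 4]{Kol13}. Hacon and Han \cite{HH19} conjectured this bound whenever $-(K_X+B)$ is $f$-nef, and proved it in dimension at most four. Birkar \cite{Bir24} and Filipazzi and Svaldi \cite{FS23} proved the conjecture for algebraic varieties. They also showed that, in the disconnected case, the components come from two divisors that are horizontal for a $\mathbb P^1$-fibration. Das \cite{Das26} has recently taken up the problem for complex analytic spaces. To our knowledge, all known proofs in higher dimension use the minimal model program, and concern singularities given by a divisor on a fixed bimeromorphic model.

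On the analytic side, the corresponding object is a singular Hermitian metric on $K_X^{-1}$ with semi-positive curvature. Such a metric is a measure $\mu=e^{-\varphi}dV$ with plurisubharmonic local weights $\varphi$, and we call it a \textit{semi-positive volume form}. Its \textit{non-klt locus} $\Nklt(\mu)$ is the set of points near which $\mu$ has infinite mass. On a manifold, this is the zero set of the multiplier ideal. Nadel \cite{Nad90} proved that it is connected when the curvature is strictly positive. The question is whether the bound of Hacon and Han holds when the curvature is only semi-positive and the singularities are arbitrary. As far as we know, this has been open even for projective manifolds. There is a real obstacle to the birational method: the locus can be disconnected although it contains no divisor on any model (Example \ref{ex}).

We take our starting point from Watanabe's work \cite{Wat26} on the sheaves $R^qf_*(K_{X/Y}\otimes L\otimes\I(h))$. Following Takegoshi \cite{Tak95} and Mourougane and Takayama \cite{MT08}, he studies them by converting cohomology classes into $\partial_h$-closed holomorphic forms with the Hodge $\ast$-operator, and by working on the fibers where the multiplier ideal restricts well. The underlying harmonic theory for pseudo-effective line bundles is due to Demailly, Peternell and Schneider \cite{DPS01}, Wu \cite{Wu21}, and Qing and Zhou \cite{QZ26}. For $L=K_X^{-1}$, these forms are divergence-free polyvector fields. Comparing the fields obtained in degrees one and two leads to the following result.

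\begin{mainthm}
Let $f:X\longrightarrow Y$ be a proper surjective K\"ahler morphism with connected fibers between connected normal complex spaces. Let $\mu$ be a semi-positive volume form on $X$, and let $y\in Y$. Then the following hold:
\begin{itemize}
\item The set $\Nklt(\mu)\cap f^{-1}(y)$ has at most two connected components.
\item If it has two, then, after shrinking $Y$ around $y$, the locus $\Nklt(\mu)$ is the disjoint union of two analytic sets, each of which is mapped onto $Y$.
\item In that case, almost every fiber $X_t$ carries a nonzero holomorphic vector field whose complex flow preserves the induced volume form $\mu_t$ and fixes $\Nklt(\mu)\cap X_t$ pointwise.
\end{itemize}
\end{mainthm}

The theorem requires neither projectivity, nor a $\mathbb Q$-Gorenstein hypothesis, nor any regularity of $\mu$. It applies in particular to metrics with minimal singularities, and to arbitrary pairs with $K_X+B\sim_{\mathbb R}0$ over $Y$. The vector field takes the place of the $\mathbb P^1$-fibration, and its orbits need not be algebraic. The theorem does not contain the nef case of \cite{Bir24,FS23}; see Remark \ref{rem:nef}.

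The main work is the case where $Y$ is a point. Each component of the non-klt locus defines a class in $H^1$ of the multiplier ideal, and hence a vector field. The product of two such classes is zero for a topological reason. Harmonic theory in degree two then forces the two fields to be proportional at every point. If there were three components, their ratio would be a nonconstant meromorphic function, and we obtain a contradiction by computing a flux along its level sets. The relative case is reduced to this one by the torsion-freeness of the first higher direct image.

Several ideas in the proof have precedents. The hard Lefschetz theorem was applied to $K_X^{-1}$ in \cite{DPS01} when the multiplier ideal is trivial. Berndtsson \cite{Ber15} obtained holomorphic vector fields from the equality case of an $L^2$-estimate on $K_X^{-1}$. Producing a pencil from a vanishing wedge product is the method of Castelnuovo and de Franchis. The statement itself is analogous to the theorem of Cheeger and Gromoll \cite{CG71} on the ends of manifolds with nonnegative Ricci curvature.

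\section{Preliminaries}

\subsection{Set-up}\label{setup}

Let $X$ be a connected normal complex space of dimension $n$.

\begin{definition}
A \textit{semi-positive volume form} on $X$ is a measure $\mu$ on $X_\reg$ that can be written in every holomorphic chart as $e^{-\varphi}\,i^{n^2}dz\wedge d\overline z$, where $dz=dz_1\wedge\cdots\wedge dz_n$ and $\varphi\not\equiv-\infty$ is plurisubharmonic. We put
\[
\Nklt(\mu):=\{x\in X\mid \mu(W\cap X_\reg)=+\infty\text{ for every neighborhood $W$ of $x$}\}.
\]
\end{definition}

We work in one of two settings.

\medskip\noindent
\textbf{(I) The absolute setting.} The space $X$ is compact and K\"ahler.

\medskip\noindent
\textbf{(II) The relative setting.} We are given $f:X\longrightarrow Y$ and $y\in Y$ as in the Main Theorem. Here $f$ is called K\"ahler if every point of $Y$ has a neighborhood whose preimage is a K\"ahler space. We freely replace $Y$ by a smaller connected neighborhood of $y$. Note that $f_*\cO_X=\cO_Y$.

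\medskip
Let $\nu:M\longrightarrow X$ be the functorial resolution \cite[Theorem 3.45]{Kol07}. In both settings $M$ is K\"ahler, $E:=\nu^{-1}(X\setminus X_\reg)$ is a divisor, and $\nu$ identifies $U:=M\setminus E$ with $X_\reg$. Every holomorphic vector field on $U$ extends to $M$. Indeed, it extends to $X$ by normality, and its local flow lifts by functoriality (cf. \cite[\S4]{GKK10}).

\subsection{Occurrence of semi-positive volume forms}\label{occ}

On a compact K\"ahler manifold, the $\partial\dbar$-lemma shows that every closed positive current in $c_1(X)$ is the curvature of a semi-positive volume form.

More generally, let $B=\sum b_jB_j$ be an effective $\mathbb R$-divisor on $X$ such that $K_X+B$ is $\mathbb R$-Cartier. Suppose that $-(K_X+B)$ has a metric with plurisubharmonic weights $\psi$. If $\beta_j$ is a local equation of $B_j$ on $X_\reg$, the weights $\psi+\sum b_j\log|\beta_j|^2$ define a semi-positive volume form $\mu$. When $\psi$ is locally bounded on $X$, integration on a log resolution gives $\Nklt(\mu)=\Nklt(X,B)$.

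Conversely, every semi-positive volume form gives a pseudo-effective line bundle on $M$.

\begin{lemma}\label{lem:ext}
In setting \textup{(I)} or \textup{(II)}, there are an effective divisor $P$ supported on $E$ and a singular Hermitian metric $h$ on $L:=K_M^{-1}\otimes\cO_M(P)$ with the following properties.
\begin{itemize}
\item[(1)] We have $i\Theta_{L,h}\geq0$, and the canonical section $s$ of $K_M\otimes L=\cO_M(P)$ satisfies $|s|^2_h=\mu$ as measures on $U$.
\item[(2)] The set $\hZ\subset M$ of points near which $\mu$ has infinite mass is the support of the image of $s$ in $\cQ:=K_M\otimes L\otimes\cO_M/\I(h)$. It is analytic, and $\nu(\hZ)=\Nklt(\mu)$.
\end{itemize}
\end{lemma}

\begin{proof}
Embed a neighborhood of $x\in X$ in $\mathbb C^N$, with coordinates $w$. For $|I|=n$, the function $\log(|dw_I|^2/\mu)$ is plurisubharmonic or identically $-\infty$ on the regular locus. As $X$ is normal, it is bounded above near $x$ \cite{GR56}. The holomorphic forms $\nu^*dw_I$ have no common zero outside $E$. Let $e$ be a local equation of $E$, and let $\varphi$ be the weight of $\mu$ in a chart of $M$. By the Nullstellensatz, $\varphi+k\log|e|^2$ is locally bounded above for some integer $k\geq0$. It therefore extends plurisubharmonically across $E$. By compactness of $X$, or of $f^{-1}(y)$, one $k$ works everywhere. These functions are the weights of a metric $h$ as in (1), with $P=kE$.

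Assertion (2) follows from (1), the coherence of $\I(h)$, and the properness of $\nu$.
\end{proof}

\subsection{Notation}

In setting (I), we fix a K\"ahler form $\omega$ on $M$. For functions, forms and polyvector fields, we write
\[
(a,b):=\int_U\langle a,b\rangle_\omega\,d\mu,\qquad \|a\|^2:=(a,a).
\]
Two elementary facts will be used repeatedly. A continuous tensor on $M$ of finite norm vanishes on $\hZ$. A bounded tensor that vanishes near $\hZ$ has finite norm.

For a vector field $v$ of type $(1,0)$, we put $\xi_v:=v\ct\omega$. With the usual normalization, $|\xi_v|_\omega=|v|_\omega$, and $\langle\dbar F,\xi_v\rangle_\omega=-i\,\overline v(F)$ for every smooth function $F$.

\section{Harmonic theory for pseudo-effective anticanonical bundles}

\subsection{Absolute setting}

Let $(M,\omega)$ be a compact K\"ahler manifold of dimension $n$, and let $(L,h)$ be a singular Hermitian line bundle with $i\Theta_{L,h}\geq0$. The groups $H^q(M,K_M\otimes L\otimes\I(h))$ are computed by the complex of $L$-valued $(n,\bullet)$-forms $w$ such that $w$ and $\dbar w$ are $L^2$; see \cite{Dem12}. For a holomorphic $L$-valued form $\sigma$, the expression $\partial_h\sigma=\partial\sigma-\partial\varphi_h\wedge\sigma$ has locally integrable coefficients, where $\varphi_h$ is a local weight of $h$. Thus it vanishes as a current if and only if it vanishes almost everywhere. We use the following result in the form recalled in \cite[\S3.1]{Wat26}.

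\begin{theorem}[{\cite{DPS01}, \cite[Theorem 2(a)]{Wu21}, \cite[Theorems 1.1 and 3.3]{QZ26}}]\label{thm:harm}
The map $\sigma\mapsto[\omega^q\wedge\sigma]$ is an isomorphism
\[
H^0(M,\Omega^{n-q}_M\otimes L\otimes\I(h))\cap\mathrm{Ker}\,\partial_h\overset{\simeq}{\longrightarrow}H^q(M,K_M\otimes L\otimes\I(h)).
\]
For $\sigma$ in the left-hand side, the form $\omega^q\wedge\sigma$ is $L^2$-harmonic. In particular, it is orthogonal to $\dbar w$ whenever $w$ and $\dbar w$ are $L^2$.
\end{theorem}

We now place ourselves in setting (I), with $(L,h)$ and $s$ as in Lemma \ref{lem:ext}. The map $\xi\mapsto s\wedge\xi$ identifies $(0,q)$-forms of finite norm with $L$-valued $L^2$-forms of type $(n,q)$. It is isometric up to a constant.

\begin{definition}
Let $\cP^q$ be the space of holomorphic $q$-vector fields $\tau$ on $U$ such that $\|\tau\|<+\infty$ and $\partial_h(\tau\ct s)=0$. In a chart of $U$, the latter condition reads
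\[
D(\tau\ct dz)=0,\qquad D:=\partial-\partial\varphi\wedge\bullet.
\]
\end{definition}

The weights of $h$ are locally bounded above, so holomorphic $L^2$-forms on $U$ extend across $E$. Hence $\tau\mapsto\tau\ct s$ identifies $\cP^q$ with the left-hand side in Theorem \ref{thm:harm}. Contracting the identities $\omega\wedge s=0$ and $\omega^2\wedge(w\ct s)=0$ with $v$, we obtain
\begin{equation}\label{eq:star}
\omega\wedge(v\ct s)=\pm\,s\wedge\xi_v,\qquad
\omega^2\wedge\big(v\ct(w\ct s)\big)=\pm2\,s\wedge\xi_v\wedge\xi_w
\end{equation}
for all vector fields $v,w$ of type $(1,0)$.

\begin{lemma}\label{lem:P}
The following statements hold.
\begin{itemize}
\item[(1)] The space $\cP^1$ consists of the holomorphic vector fields $v$ on $M$ such that $\|v\|<+\infty$ and the complex flow of $v$ preserves $\mu$.
\item[(2)] If $v\in\cP^1$ and $F$ is a smooth function on $M$ with $\|F\|+\|\dbar F\|<+\infty$, then $(\dbar F,\xi_v)=0$.
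\item[(3)] If $v,w\in\cP^1$, then $[v,w]\in\cP^1$. If moreover $[v,w]=0$, then $v\wedge w\in\cP^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By \S\ref{setup}, a holomorphic vector field $v$ on $U$ extends to $M$. Let $\Phi_\zeta$, $\zeta\in\mathbb C$, be its flow. In a chart of $M$, the weight $\varphi$ of $\mu$ is a difference of plurisubharmonic functions, so it belongs to $W^{1,1}_{loc}$. We have
\[
D(v\ct dz)=(\mathrm{div}\,v-v(\varphi))\,dz,\qquad \mathrm{div}\,v:=\sum_j\partial v^j/\partial z_j.
\]
The weight of $\Phi_\zeta^*\mu$ is the real function $\varphi\circ\Phi_\zeta-\log|\det d\Phi_\zeta|^2$. Its derivative with respect to $\zeta$ is $(v(\varphi)-\mathrm{div}\,v)\circ\Phi_\zeta$. Hence it is independent of $\zeta$ if and only if $D(v\ct dz)=0$.

(2) This is the orthogonality in Theorem \ref{thm:harm}, rewritten by \eqref{eq:star}.

(3) By (1), the flow of $v$ preserves the subspace $\cP^1$ of the finite-dimensional space $H^0(M,T_M)$. Differentiating gives $[v,w]\in\cP^1$.

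Suppose that $[v,w]=0$. Since $w$ is bounded, $\|v\wedge w\|<+\infty$. On holomorphic forms in a chart of $U$, Cartan's formula gives
\[
D(v\ct\alpha)+v\ct D\alpha=\mathcal L_v\alpha-v(\varphi)\alpha.
\]
The operator on the right commutes with contraction by $w$, and it annihilates $dz$. Taking $\alpha=w\ct dz$, for which $D\alpha=0$, we obtain $D(v\ct(w\ct dz))=0$.
\end{proof}

\subsection{Relative setting}

In setting (II), we need only one consequence of the relative theory.

\begin{theorem}[{\cite[Corollary 1.5]{Mat22}}]\label{thm:tf}
Let $g:M\longrightarrow Y$ be a proper surjective K\"ahler morphism from a connected complex manifold to a complex space, and let $(L,h)$ be a singular Hermitian line bundle on $M$ with $i\Theta_{L,h}\geq0$. Then $R^qg_*(K_M\otimes L\otimes\I(h))$ is torsion-free for every $q$.
\end{theorem}

\section{Vector fields attached to the non-klt locus}

In this section we work in setting (I) and assume that $\hZ\neq\emptyset$. By an \textit{admissible function} we mean a smooth real function on $M$ that is locally constant on a neighborhood of $\hZ$.

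\begin{proposition}\label{prop:field}
For every admissible function $\chi$, there are $v\in\cP^1$ and a smooth complex-valued function $u$ on $M$ such that
\begin{itemize}
\item[(1)] $\dbar u=\xi_v$ and $\|u-\chi\|<+\infty$; in particular, $u=\chi$ on $\hZ$,
\item[(2)] $\displaystyle\|v\|^2=-i\int_U\overline v(\chi)\,d\mu$.
\end{itemize}
\end{proposition}

\begin{proof}
The form $\dbar\chi$ vanishes near $\hZ$. Thus $s\wedge\dbar\chi$ is a $\dbar$-closed $L^2$-form, and it defines a class in $H^1(M,K_M\otimes L\otimes\I(h))$. By Theorem \ref{thm:harm} and \eqref{eq:star}, this class is represented by $s\wedge\xi_v$ for some $v\in\cP^1$. Hence there is a function $\phi$ on $U$ with $\|\phi\|<+\infty$ such that $u:=\chi+\phi$ satisfies $\dbar u=\xi_v$ on $U$ in the sense of distributions.

We show that $u$ extends smoothly to $M$. The form $\xi_v$ is smooth and $\dbar$-closed on $M$, and $v$ vanishes on $\hZ\neq\emptyset$. For a holomorphic $1$-form $\theta$ on $M$, the function $\theta(v)$ is therefore identically zero. This means that $\xi_v$ is pointwise orthogonal to $\overline\theta$. Classical Hodge theory on $(M,\omega)$ now gives $\xi_v=\dbar u_0$ with $u_0$ smooth on $M$. The difference $u-u_0$ is holomorphic on $U=X_\reg$. It is constant because $X$ is normal and compact. This proves (1).

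Lemma \ref{lem:P} (2), applied to $F=u-\chi$, gives $\|\xi_v\|^2=(\dbar\chi,\xi_v)$, which is (2).
\end{proof}

The next proposition is the key step. It is here that harmonic theory in degree two enters.

\begin{proposition}\label{prop:wedge}
Let $\chi_1,\chi_2$ be admissible functions, and let $(v_1,u_1)$ and $(v_2,u_2)$ be given by Proposition \ref{prop:field}. Then $[v_1,v_2]=0$. If $\chi_1$ and $\chi_2$ have disjoint supports, then $v_1\wedge v_2=0$.
\end{proposition}

\begin{proof}
Put $w:=[v_1,v_2]$, which belongs to $\cP^1$ by Lemma \ref{lem:P} (3). We have $\mathcal L_{v_1}\omega=\partial\dbar u_1$, and the fields $v_j$ are holomorphic. Hence
\[
\xi_w=\mathcal L_{v_1}(\dbar u_2)-v_2\ct\partial\dbar u_1=\dbar F,\qquad F:=v_1(u_2)-v_2(u_1).
\]
Since $|F|\leq C(|v_1|_\omega+|v_2|_\omega)$, we have $\|F\|<+\infty$. Lemma \ref{lem:P} (2) gives $\|\xi_w\|^2=(\dbar F,\xi_w)=0$. Thus $w=0$.

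If $n=1$, the second assertion is trivial. Otherwise, $v_1\wedge v_2\in\cP^2$ by Lemma \ref{lem:P} (3). By \eqref{eq:star}, its image in $H^2(M,K_M\otimes L\otimes\I(h))$ is a nonzero multiple of the class of $s\wedge\dbar u_1\wedge\dbar u_2$. Put $\phi_j:=u_j-\chi_j$. As the supports are disjoint, $\dbar\chi_1\wedge\dbar\chi_2=0$, and therefore
\[
\dbar u_1\wedge\dbar u_2=\dbar\big(\phi_1\,\dbar u_2-\phi_2\,\dbar\chi_1\big).
\]
The form in parentheses is smooth on $M$ and has finite norm. So does the left-hand side. Hence the class is zero, and the injectivity in Theorem \ref{thm:harm} yields $v_1\wedge v_2=0$.
\end{proof}

\section{The connectedness principle}

\subsection{The absolute case}

\begin{theorem}\label{thm:abs}
Let $X$ be a connected normal compact K\"ahler space with a semi-positive volume form $\mu$. Then $\Nklt(\mu)$ has at most two connected components. If it has two, then $X$ carries a nonzero holomorphic vector field whose complex flow preserves $\mu$ and fixes $\Nklt(\mu)$ pointwise.
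\end{theorem}

\begin{proof}
Suppose that $\Nklt(\mu)$ has at least three components. Then $\hZ$ is the disjoint union of three nonempty analytic sets $\hZ_1,\hZ_2,\hZ_3$. Choose admissible functions $\chi_1,\chi_2$ with disjoint supports such that $\chi_j=1$ near $\hZ_j$ and $\chi_j=0$ near $\hZ\setminus\hZ_j$. Let $(v_j,u_j)$ be given by Proposition \ref{prop:field}. Then
\begin{equation}\label{eq:values}
(u_1,u_2)=(1,0)\text{ on }\hZ_1,\qquad(0,1)\text{ on }\hZ_2,\qquad(0,0)\text{ on }\hZ_3.
\end{equation}
The functions $u_j$ are not constant, hence not holomorphic. Thus $v_1\neq0$ and $v_2\neq0$.

\smallskip
\textit{Step 1: an invariant pencil.}
By Proposition \ref{prop:wedge}, we have $v_2=\gamma v_1$ for a meromorphic function $\gamma$ on $M$. If $\gamma$ were constant, then $u_2-\gamma u_1$ would be holomorphic, hence constant. But this function equals $1$ on $\hZ_2$ and $0$ on $\hZ_3$. So $\gamma$ is not constant. Moreover, $0=[v_1,v_2]=v_1(\gamma)\,v_1$. It follows that $\gamma$ is invariant under the flows of $v_1$ and $v_2$.

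Let $M^\circ\subset M$ be the complement of the indeterminacy set of $\gamma$. Choose a modification $\rho:M'\longrightarrow M$, with $M'$ smooth, that is an isomorphism over $M^\circ$ and makes $\gamma\circ\rho$ holomorphic. Let
\[
M'\overset{b}{\longrightarrow}C\overset{\lambda}{\longrightarrow}\mathbb P^1
\]
be the Stein factorization of $\gamma\circ\rho$, so that $C$ is a compact connected curve. We also regard $b$ as a map on $M^\circ$. Both flows preserve $M^\circ$. They also preserve $b$, since their orbits are connected and $\lambda$ is finite.

\smallskip
\textit{Step 2: one of $\hZ_1,\hZ_2$ is vertical.}
Put $A_j:=b(\rho^{-1}(\hZ_j))$, which is an analytic subset of $C$. Since $\dbar u_2=\gamma\,\dbar u_1$, the function
\[
\rho^*u_2-(\lambda\circ b)\,\rho^*u_1
\]
is holomorphic on $\{\lambda\circ b\neq\infty\}$. It is therefore constant on each fiber of $b$ in this set, as these fibers are compact and connected. If $c\in A_1\cap A_2$ and $\lambda(c)\neq\infty$, then \eqref{eq:values} gives $-\lambda(c)=1$. Thus $A_1\cap A_2$ is finite. Consequently $A_j$ is finite for some $j\in\{1,2\}$, and we fix such an index.

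\smallskip
\textit{Step 3: the flux vanishes.}
Let $\theta:C\longrightarrow[0,1]$ be a continuous function that vanishes near $A_j$, and put $\vartheta:=\theta\circ b$ on $M^\circ$. As $\rho$ is proper, $\vartheta$ vanishes on the intersection of $M^\circ$ with a neighborhood of $\hZ_j$. Let $\Phi_\zeta$ be the flow of $v_j$. For small $\zeta$, the functions $\chi_j\circ\Phi_\zeta$ vanish on a fixed neighborhood of $\hZ\setminus\hZ_j$. Hence the functions $\vartheta\cdot(\chi_j\circ\Phi_\zeta)$ are supported in a fixed compact subset of $M\setminus\hZ$, and this set has finite mass. Both $\vartheta$ and $\mu$ are invariant under $\Phi_\zeta$, so
\[
\int\vartheta\cdot(\chi_j\circ\Phi_\zeta)\,d\mu=\int\vartheta\,\chi_j\,d\mu.
\]
Differentiating with respect to $\overline\zeta$ at $\zeta=0$, we obtain
\[
\int\vartheta\cdot\overline{v_j}(\chi_j)\,d\mu=0.
\]

Now let $\theta$ increase to the characteristic function of $C\setminus A_j$. Since $A_j$ is finite, $\vartheta$ tends to $1$ outside a proper analytic subset, and hence $\mu$-almost everywhere. The function $\overline{v_j}(\chi_j)$ is $\mu$-integrable because it vanishes near $\hZ$. By dominated convergence, $\int\overline{v_j}(\chi_j)\,d\mu=0$. Proposition \ref{prop:field} (2) then gives $v_j=0$, a contradiction. This proves the first assertion.

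\smallskip
Finally, suppose that there are two components. Take an admissible function that equals $0$ over one of them and $1$ over the other. The function $u$ of Proposition \ref{prop:field} is not constant, so $v\neq0$. The field $v$ vanishes on $\hZ$, and its flow preserves $\mu$ by Lemma \ref{lem:P} (1). By normality, $v|_U$ extends to a vector field on $X$ whose flow is induced by that of $v$. This field has the required properties.
\end{proof}

\subsection{The relative case}

We now work in setting (II). Put $g:=f\circ\nu$, $X_t:=f^{-1}(t)$ and $M_t:=g^{-1}(t)$. Suppose that $\Nklt(\mu)\cap X_y$ is the disjoint union of $k\geq2$ nonempty closed sets. By properness, after shrinking $Y$, we may write
\[
\Nklt(\mu)=Z_1\sqcup\cdots\sqcup Z_k,
\]
where each $Z_j$ is analytic and meets $X_y$. Put $\hZ_j:=\hZ\cap\nu^{-1}(Z_j)$, so that $\nu(\hZ_j)=Z_j$. Let $\overline s$ be the image of $s$ in $\cQ$, whose support is $\hZ$.

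\begin{lemma}\label{lem:hor}
After shrinking $Y$, we have $f(Z_j)=Y$ for every $j$.
\end{lemma}

\begin{proof}
Let $\overline s_j$ be the section of $\cQ$ that equals $\overline s$ near $\hZ_j$ and is zero elsewhere. Since $P$ is $\nu$-exceptional and $X$ is normal, we have $g_*\cO_M(P)=\cO_Y\cdot s$. We thus obtain an exact sequence
\[
\cO_Y\overset{\cdot\,\overline s}{\longrightarrow}g_*\cQ\overset{\delta}{\longrightarrow}R^1g_*(K_M\otimes L\otimes\I(h)).
\]
Suppose that the analytic set $f(Z_j)$ is not a neighborhood of $y$. Then a nonzero germ in $\cO_{Y,y}$ vanishes on it. By the Nullstellensatz and the compactness of $M_y$, a power of this germ annihilates $\overline s_j$. Theorem \ref{thm:tf} gives $\delta(\overline s_j)=0$ at $y$. Hence $\overline s_j=a\,\overline s$ near $M_y$ for some $a\in\cO_{Y,y}$.

At a point of $\hZ_j\cap M_y$, the germ $a-1$ annihilates the nonzero germ of $\overline s$, so $a(y)=1$. At a point of $\hZ_i\cap M_y$ with $i\neq j$, the same reasoning gives $a(y)=0$. This is a contradiction.
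\end{proof}

For $t$ outside a subset of $Y$ of measure zero, the following conditions hold.
\begin{itemize}
\item The point $t$ is a smooth point of $Y$, and $g$ is a submersion along $M_t$.
\item The fiber $X_t$ is normal \cite{Man82}, and $X_t\setminus X_\reg$ has codimension at least two in $X_t$.
\item The connected manifold $M_t$ is not contained in $E$, and $h_t:=h|_{M_t}$ is not identically $+\infty$.
\end{itemize}
For such $t$, we divide $\mu$ by a smooth volume form on $Y$ near $t$ and restrict to $X_t\cap X_\reg$. Plurisubharmonic functions extend across analytic sets of codimension two. We therefore obtain a semi-positive volume form $\mu_t$ on $X_t$, unique up to a constant factor.

\begin{lemma}\label{lem:res}
For almost every $t\in Y$, we have $\Nklt(\mu_t)=\Nklt(\mu)\cap X_t$.
\end{lemma}

\begin{proof}
Let $\hZ(t)\subset M_t$ be the set of points near which $\mu_t$ has infinite mass. It is the set where $s|_{M_t}$ does not have coefficients in $\I(h_t)$. Since $\nu(\hZ(t))=\Nklt(\mu_t)$, it suffices to prove that $\hZ(t)=\hZ\cap M_t$.

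Cover $M\setminus\hZ$ by countably many open sets of finite mass. Fubini's theorem then gives $\hZ(t)\subset\hZ$ for almost every $t$.

For the converse, generic flatness \cite{Fri67} shows that $\cQ/\cO_M\overline s$ is flat over $Y$ along $M_t$ for $t$ outside a proper analytic subset. For such $t$, the map
\[
(\cO_M\overline s)\otimes\cO_{M_t}\longrightarrow\cQ\otimes\cO_{M_t}
\]
is injective. Let $x\in\hZ\cap M_t$. By Nakayama's lemma, the stalk of the source at $x$ is nonzero, and it is generated by $\overline s$. Hence $s|_{M_t}$ does not have coefficients in $\I(h)\cdot\cO_{M_t}$ at $x$. The Ohsawa--Takegoshi theorem \cite{OT87} gives $\I(h_t)\subset\I(h)\cdot\cO_{M_t}$. Therefore $x\in\hZ(t)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Suppose that $\Nklt(\mu)\cap X_y$ has at least $k\geq2$ connected components, and decompose $\Nklt(\mu)$ as above. By Lemmas \ref{lem:hor} and \ref{lem:res}, for almost every $t$ the set $\Nklt(\mu_t)$ is the disjoint union of the $k$ nonempty closed sets $Z_j\cap X_t$. The fiber $X_t$ is a connected normal compact K\"ahler space. Theorem \ref{thm:abs} gives $k=2$ and provides the vector field on $X_t$. The second assertion is Lemma \ref{lem:hor}.
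\end{proof}

\subsection{Consequences and sharpness}

By \S\ref{occ}, the Main Theorem has the following form for pairs.

\begin{corollary}
Let $f:X\longrightarrow Y$ be as in the Main Theorem, and let $B$ be an effective $\mathbb R$-divisor such that $K_X+B$ is $\mathbb R$-Cartier. Assume that, locally over $Y$, the divisor $-(K_X+B)$ has a metric with locally bounded plurisubharmonic weights. Then $\Nklt(X,B)\cap f^{-1}(y)$ has at most two connected components for every $y\in Y$.
\end{corollary}

In the absolute case, we also obtain a statement of Lefschetz type for profinite fundamental groups.

\begin{corollary}
In setting \textup{(I)}, let $Z$ be a connected component of $\Nklt(\mu)$. Then the image of $\widehat\pi_1(Z)\longrightarrow\widehat\pi_1(X)$ has index at most two. The map is surjective if $\Nklt(\mu)$ is disconnected.
\end{corollary}

\begin{proof}
Let $X'\longrightarrow X$ be a connected finite \'etale Galois cover with group $G$. The number of components of the preimage of $Z$ is the index of the image of $\pi_1(Z)$ in $G$. Apply Theorem \ref{thm:abs} to the pullback of $\mu$.
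\end{proof}

The next example shows that the bound is attained in a way that has no counterpart for pairs.

\begin{example}\label{ex}
Let $X=\mathbb P^1\times\mathbb P^1$, and let $\alpha\in(0,1)$ be irrational. Put $x_j:=\log|z_j|^2$ and
\[
\mu:=e^{-|x_1-\alpha x_2|}\,\frac{dz\wedge d\overline z}{|z_1z_2|^2}.
\]
In each of the four standard charts, the weight of $\mu$ has the form $x_1+x_2+|x_1\pm\alpha x_2|$. This is the maximum of two linear forms in $x_1,x_2$ with nonnegative coefficients, so $\mu$ is semi-positive. The image of $\mu$ under $(x_1,x_2)$ is a multiple of $e^{-|x_1-\alpha x_2|}dx_1dx_2$. Hence
\[
\Nklt(\mu)=\{(0,0),(\infty,\infty)\}.
\]

The holomorphic vector fields vanishing at both points are $a_1z_1\partial/\partial z_1+a_2z_2\partial/\partial z_2$. The complex flow of such a field preserves $\mu$ if and only if $a_1=\alpha a_2$. Thus the field in Theorem \ref{thm:abs} is unique up to a scalar, and its orbits in $(\mathbb C^*)^2$ are Zariski dense.

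Let $D$ be a prime divisor on a smooth model of $X$, with local equation $w$. Let $a\geq0$ be its log discrepancy with respect to the toric boundary, and put $k_j:=\mathrm{ord}_Dz_j$. Near a general point of $D$, the density of $\mu$ is comparable to
\[
|w|^{2(a+|k_1-\alpha k_2|-1)}.
\]
If $(k_1,k_2)\neq(0,0)$, then $|k_1-\alpha k_2|>0$. Otherwise the center of $D$ meets the torus, and $a\geq1$. In both cases the density is integrable. So the non-klt locus contains no divisor on any model, and the structure theorem of \cite{Bir24,FS23} does not extend to this setting.
\end{example}

\begin{remark}\label{rem:nef}
Our proof needs an actual semi-positive metric. A nef line bundle may have no such metric with trivial multiplier ideal \cite[Example 1.7]{DPS94}, and choosing a singular one can enlarge the non-klt locus. For this reason, the Main Theorem and the results of \cite{Bir24,FS23} overlap, but neither contains the other. We have not proved a common generalization allowing both an arbitrary positive current and an arbitrary nef class.
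\end{remark}

\end{document}
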